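\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Asymptotically harmonic manifolds and visibility]
{Asymptotically harmonic manifolds and visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be an asymptotically harmonic manifold with $R$ and $\nabla R$
  bounded. Knieper and Peyerimhoff showed that the difference of the second
  fundamental forms of opposite horospheres has constant determinant, and
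  that rank one, the Anosov property, Gromov hyperbolicity and purely
  exponential volume growth at the rate of the horospherical mean curvature
  are equivalent for $X$. We give a short proof of both results. A scalar
  differential inequality shows that the determinant is a uniform limit of
  normalized inverse volume densities, and one geodesic triangle then
  compares its values in any two directions. Only basic properties of the
  Riccati equation are used without proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $(X,g)$ is a Riemannian manifold of dimension $n=m+1\ge2$ which
is complete, simply connected and free of conjugate points. We write $SX$ for
the unit tangent bundle, $\phi^t$ for the geodesic flow and $c_v$ for the
geodesic with initial vector $v\in SX$.

For $r>0$, consider the orthogonal Jacobi tensors $S_{v,r}$ and $U_{v,r}$
along $c_v$ which equal $\id$ at time $0$ and vanish at the times $r$ and
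$-r$, respectively. The symmetric endomorphisms $S_r(v)=S_{v,r}'(0)$ and
$U_r(v)=U_{v,r}'(0)$ of $v^\perp$ have limits $S(v)$ and $U(v)$ as
$r\to\infty$. These are the second fundamental forms of the stable and the
unstable horosphere of $v$. Their difference
$$ D(v)=U(v)-S(v) $$
is positive semidefinite. Knieper \cite{Kn2} used it to carry the rank of
\cite{BBE} over from nonpositive curvature to the present setting.

\begin{dfn}
  The \emph{rank} of $X$ is the minimum of $1+\dim\ker D(v)$ over $v\in SX$.
  Thus $X$ has rank one precisely if $\det D$ does not vanish identically.
\end{dfn}

The following class of manifolds goes back to Ledrappier \cite{Le}. It
contains all noncompact simply connected harmonic manifolds.

\begin{dfn}
  We call $X$ \emph{asymptotically harmonic} if $\tr U(v)$ is a constant
  $h\ge0$, independent of $v\in SX$.
\end{dfn}

The purpose of this article is to give a simple proof of the two main
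theorems of Knieper and Peyerimhoff \cite{KP}. Both assume that
\begin{equation}\label{eq:bounds}
  \|R\|\le R_0 \quad\text{and}\quad \|\nabla R\|\le R_0'
\end{equation}
for some constants $R_0,R_0'>0$, where $R$ is the curvature tensor.

\begin{theorem}[{\cite[Thm.~1.3]{KP}}]\label{thm:const}
  If $X$ is asymptotically harmonic and satisfies \eqref{eq:bounds}, then
  $\det D$ is constant on $SX$. In the rank one case, there is $\rho>0$ with
  $D(v)\ge\rho\cdot\id$ for every $v\in SX$.
\end{theorem}

Earlier versions are due to Knieper \cite{Kn2} for harmonic manifolds, to
Heber, Knieper and Shah \cite{HKS} and Castillon and Sambusetti \cite{CS} in
strictly negative curvature, and to Zimmer \cite{Zi} in the presence of a
compact quotient. The proof in \cite{KP} estimates the variation of $U_r$ and
$S_r$ along stable leaves by means of a formula of E.~Hopf. It then passes
from the leaves to open subsets of $SX$, using Eschenburg's results on
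asymptotic geodesics and the invariance of domain. The recent extension by
Knieper, Park and Peyerimhoff \cite{KPP} also proceeds along stable and
unstable leaves.

Our proof uses neither these leaves nor Busemann functions. We show that
$e^{ht}$, divided by the volume density at radius $t$, converges to $\det D$
at the rate $1/t$, uniformly on all of $SX$ and whatever the rank
(Proposition~\ref{prop:uniform}). Hence $\det D$ is equicontinuous on the
fibres of $SX$. Where $\det D$ is not small, distant geodesic segments are
seen under small angles. So $\det D$ is almost constant on the directions
pointing to any distant segment, and one isosceles triangle finishes the
proof.

The second theorem involves the growth of the open balls $B_r(p)$.

\begin{dfn}
  The number $h_{vol}=\limsup_{r\to\infty}\frac1r\log\vol B_r(p)$ is called
  the \emph{volume entropy} of $X$. The volume growth is \emph{purely
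  exponential} if $h_{vol}>0$ and, for each $p\in X$, the function
  $e^{-h_{vol}r}\vol B_r(p)$ lies between two positive constants for $r\ge1$.
\end{dfn}

\begin{theorem}[{\cite[Thm.~1.5]{KP}}]\label{thm:equiv}
  If $X$ is asymptotically harmonic with $\tr U=h$ and satisfies
  \eqref{eq:bounds}, then each of the following conditions implies the others.
  \begin{itemize}
  \item[(a)] The rank of $X$ is one.
  \item[(b)] The geodesic flow is Anosov for the Sasaki metric.
  \item[(c)] $X$ is hyperbolic in the sense of Gromov.
  \item[(d)] The volume growth of $X$ is purely exponential and $h_{vol}=h$.
  \end{itemize}
\end{theorem}

For harmonic manifolds this was found by Knieper \cite{Kn2}, and for
asymptotically harmonic manifolds with a compact quotient by Zimmer \cite{Zi}.
The proof in \cite{KP} relies on Bolton's criterion for Anosov flows
\cite{Bo}, on the characterization of hyperbolic spaces by divergence
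functions \cite{BH}, and on a comparison of spherical and horospherical cones
from \cite{Kn2}. We need none of these results, since the estimates behind
Theorem~\ref{thm:const} show directly that (a) is equivalent to each of the
other conditions.

The steps which appear to be new are the uniform rate in
Proposition~\ref{prop:uniform}, the triangle argument in
Subsection~\ref{sub:triangle} and the covering argument in
Subsection~\ref{sub:hyp}. The other ingredients are known in some form. We
prove them as well and name their sources where they occur.

\section{Manifolds without conjugate points: three lemmas}

In this section $X$ satisfies \eqref{eq:bounds} but need not be
asymptotically harmonic. Any two points $p\ne q$ are joined by a unique
geodesic segment $[p,q]$, which is minimizing, and $v_{pq}\in S_pX$ denotes
its initial vector. Tensors along $c_v$ are regarded as $m\times m$ matrices
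with respect to a parallel orthonormal frame of $(c_v')^\perp$. Let
$R_v(t)=R(\cdot,c_v'(t))c_v'(t)$, and let $A_v$ be the solution of
$A''+R_vA=0$ with $A_v(0)=0$ and $A_v'(0)=\id$. In polar coordinates the
volume element of $X$ is $\det A_v(t)\,dt\,dv$.

We take the following classical facts for granted (see \cite{Gr},
\cite{Eb2} or \cite[Chapter~1]{Kn1}). As $r$ grows, $U_r(v)$ decreases
strictly to $U(v)$ and $S_r(v)=-U_r(-v)$ increases strictly to $S(v)=-U(-v)$.
The functions $t\mapsto U(\phi^tv)$ and $t\mapsto S(\phi^tv)$ solve the
Riccati equation $V'+V^2+R_v=0$ on $\R$, and
\begin{equation}\label{eq:sphere}
  A_v'(t)A_v(t)^{-1}=U_t(\phi^tv)\qquad(t>0).
\end{equation}
Finally, with $\kappa=\sqrt{R_0}$, Riccati comparison gives
$-\kappa\le S\le U\le U_r\le\kappa\coth(\kappa r)$. Setting
$K=2\kappa\coth\kappa$, we therefore have
\begin{equation}\label{eq:K}
  -K/2\le S\le U\le U_r\le K/2\qquad(r\ge1).
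\end{equation}

\subsection{An identity for Jacobi fields}

The first lemma is a form of Picone's classical identity. Deriving
hyperbolicity from a monotone quadratic form, as we shall do with it, is an
idea of Lewowicz \cite{Lew} and Wojtkowski \cite{Wo}.

\begin{lemma}\label{lem:picone}
  Let $V$ be a symmetric solution of the Riccati equation along $c_v$, let
  $J$ be an orthogonal Jacobi field and put $Z=J'-VJ$. Then
  $$ Z'=-VZ\qquad\text{and}\qquad\langle Z,J\rangle'=\|Z\|^2. $$
\end{lemma}

\begin{proof}
  We have $Z'=-R_vJ+(V^2+R_v)J-VJ'=-VZ$. By the symmetry of $V$, this gives
  $\langle Z,J\rangle'=\langle Z,J'-VJ\rangle$.
\end{proof}

\subsection{An estimate for visual angles}

For $\rho>0$ let
$$ \Lambda_\rho=\{v\in SX\mid D(\phi^tv)\ge\rho\cdot\id
   \text{ for all }t\in\R\}. $$
The next lemma says that the uniform visibility axiom of \cite{EO,Eb1} holds
for directions in $\Lambda_\rho$. Exponential estimates like
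\eqref{eq:growth} were obtained in \cite{Bo} and \cite{KP} from integral
formulas for Jacobi tensors.

\begin{lemma}\label{lem:vis}
  For all $\rho,\theta>0$ there is $L\ge1$ with the following property. If
  $d(p,[x,y])\ge L$ and $v_{pz}\in\Lambda_\rho$ for all $z\in[x,y]$, then
  $\angle(v_{px},v_{py})<\theta$.
\end{lemma}

\begin{proof}
  Let $v\in\Lambda_\rho$, so that $\rho\le K$, and let $e\in v^\perp$ be a
  unit vector. We apply Lemma~\ref{lem:picone} to $J=A_ve$ and
  $V=S(\phi^tv)$, and put $Q=\langle Z,J\rangle$. From $Z(0)=e$ and
  $Z'=-VZ$ we get $\|Z(t)\|^2\ge e^{-Kt}$ for $t\ge0$, whence
  $Q(1)\ge e^{-K}$. For $t\ge1$ we have $Z=WJ$, where
  $W=(U_t-S)(\phi^tv)$ satisfies $\rho\le W\le K$. Thus
  $Q'=\|WJ\|^2\ge\rho Q$ and $Q\le K\|J\|^2$. It follows that
  \begin{equation}\label{eq:growth}
    \|A_v(t)e\|\ge C^{-1}e^{\rho t/2}\qquad(t\ge1),
    \qquad\text{where } C=\sqrt K e^K.
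  \end{equation}

  Now parametrize $[x,y]$ by arc length as $\sigma(s)=\exp_p(r(s)v(s))$,
  with $v(s)\in S_pX$ and with $\sigma(0)$ closest to $p$. Then $r(s)\ge L$
  and $|s|\le r(0)+r(s)\le2r(s)$, so $3r(s)\ge L+|s|$. The component of the
  unit vector $\sigma'(s)$ orthogonal to the radial direction is
  $A_{v(s)}(r(s))v'(s)$. Hence \eqref{eq:growth} yields
  $$ \angle(v_{px},v_{py})\le\int\|v'(s)\|\,ds
     \le C\int_\R e^{-\rho(L+|s|)/6}\,ds=\frac{12C}{\rho}e^{-\rho L/6}, $$
  which is less than $\theta$ for large $L$.
\end{proof}

\subsection{An estimate for the volume density at a fixed radius}

The bound on $\nabla R$ enters only through the following routine lemma. Its
proof is a fixed time version of the computation in \cite[Section~2.3]{KP}.

\begin{lemma}\label{lem:lip}
  For each $T>0$ there is $C_T$ such that, for all $p\in X$ and
  $v,w\in S_pX$,
  $$ |\det A_v(T)-\det A_w(T)|\le C_T\,\angle(v,w). $$
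\end{lemma}

\begin{proof}
  In this proof, ``bounded'' means bounded for $0\le t\le T$ in terms of
  $n,R_0,R_0'$ and $T$. Rotate an orthonormal basis of $T_pX$ with last
  vector $v$ at unit speed in a plane containing $v$ and $w$. Call the last
  vector $v(s)$, put $c(s,t)=c_{v(s)}(t)$, and translate the basis parallel
  along these geodesics. We obtain frames $E_1,\dots,E_n$ with
  $E_n=\partial_tc$ and $\|\nabla_sE_i\|\le1$ at $t=0$.

  The Jacobi field $\partial_sc$ and the matrix $A=A_{v(s)}(t)$ are bounded,
  by Gronwall's inequality. Since
  $\nabla_t\nabla_sE_i=R(\partial_tc,\partial_sc)E_i$, the fields
  $\nabla_sE_i$ are bounded. By the product rule and \eqref{eq:bounds}, so
  are the $s$-derivatives of the entries $\langle R(E_i,E_n)E_n,E_j\rangle$
  of $R_{v(s)}(t)$. Now $Y=\partial_sA$ solves
  $$ Y''+R_{v(s)}Y=-(\partial_sR_{v(s)})A,\qquad Y(0)=Y'(0)=0. $$
  Hence $Y$ is bounded, again by Gronwall, and so is $\partial_s\det A$.
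\end{proof}

\section{The determinant of $D(v)$ does not depend on $v$}

For the rest of the article, $X$ is asymptotically harmonic and satisfies
\eqref{eq:bounds}. Note that $\tr S=-h$. We put
$$ f(v)=\det D(v)\qquad\text{and}\qquad
   f_t(v)=\frac{e^{ht}}{\det A_v(t)}\quad(t>0). $$

\subsection{$\det D(v)$ depends only on the unoriented geodesic}

We begin with an observation from \cite[Lemma~2.2]{HKS}.

\begin{lemma}\label{lem:inv}
  We have $f(\phi^tv)=f(v)=f(-v)$. In particular, $f(v_{pq})=f(v_{qp})$.
  If $f(v)\ge\eps>0$, then $v\in\Lambda_\rho$ with $\rho=\eps K^{1-m}$.
\end{lemma}

\begin{proof}
  Clearly $D(-v)=D(v)$. Along an orbit, the Riccati equation gives
  $D'=S^2-U^2=-UD-DS$. With $\adj$ denoting the adjugate matrix, we obtain
  $$ (\det D)'=\tr(\adj(D)D')=-(\tr U+\tr S)\det D=0. $$
  The last claim follows since all eigenvalues of $D$ lie in $[0,K]$.
\end{proof}

\subsection{$\det D(v)$ is a uniform limit}

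Pointwise convergence $f_t\to f$ is contained in \cite{Kn2,KP}, and uniform
convergence in strictly negative curvature in \cite{CS}. The point of the
next result is that it requires no lower bound on $D$.

\begin{prop}\label{prop:uniform}
  For all $v\in SX$ and $t>1$,
  $$ 0<f_t(v)-f(v)\le\frac{K^{m-1}}{t-1}. $$
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:picone}, the matrix $Z=A_v'-S(\phi^tv)A_v$ solves
  $Z'=-S(\phi^tv)Z$ with $Z(0)=\id$. Hence $\det Z=e^{ht}$. Let $t\ge1$ and
  write $D=D(\phi^tv)$ and $E=(U_t-U)(\phi^tv)>0$. By \eqref{eq:sphere} we
  have $Z=(D+E)A_v$, and therefore
  \begin{equation}\label{eq:ft}
    f_t(v)=\det(D+E)\le K^m,\qquad
    \frac{d}{dt}\log f_t(v)=h-\tr U_t(\phi^tv)=-\tr E.
  \end{equation}
  Let $u(t)=f_t(v)-f(v)$. Since $f(v)=\det D$ by Lemma~\ref{lem:inv}, and
  $0\le D+sE\le K$ for $0\le s\le1$, we find
  $$ 0<u=\int_0^1\tr\bigl(\adj(D+sE)E\bigr)\,ds\le K^{m-1}\tr E. $$
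  Together with $f_t(v)\ge u$, this gives
  $u'=-f_t(v)\tr E\le-K^{1-m}u^2$. So $(1/u)'\ge K^{1-m}$, and we integrate
  from $1$ to $t$.
\end{proof}

\begin{cor}\label{cor:equi}
  For each $\eps>0$ there is $\theta>0$ such that $|f(v)-f(w)|<\eps$
  whenever $v,w\in SX$ have the same footpoint and $\angle(v,w)<\theta$.
\end{cor}

\begin{proof}
  Fix $T>1$ with $K^{m-1}/(T-1)<\eps/2$. By \eqref{eq:ft} and
  Lemma~\ref{lem:lip},
  $$ |f_T(v)-f_T(w)|=e^{-hT}f_T(v)f_T(w)\,|\det A_v(T)-\det A_w(T)|
     \le K^{2m}C_T\,\angle(v,w). $$
  Now apply Proposition~\ref{prop:uniform}.
\end{proof}

\subsection{$\det D(v)$ takes only one value}\label{sub:triangle}

The following lemma makes no assumption on the rank of the directions
involved.

\begin{lemma}\label{lem:osc}
  For each $\eps>0$ there is $L\ge1$ such that
  $$ d(p,[x,y])\ge L\quad\Longrightarrow\quad
     |f(v_{px})-f(v_{py})|\le2\eps. $$
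\end{lemma}

\begin{proof}
  Take $\theta$ from Corollary~\ref{cor:equi}, and then $L$ from
  Lemma~\ref{lem:vis} with $\rho=\eps K^{1-m}$. Suppose that
  $d(p,[x,y])\ge L$ and, say, $f(v_{px})>f(v_{py})+2\eps$. Moving from $x$ to
  $y$, let $z$ be the first point with $f(v_{pz})=f(v_{px})-\eps$. Then
  $f>\eps$ on all directions from $p$ to $[x,z]$, so these directions belong
  to $\Lambda_\rho$. Hence $\angle(v_{px},v_{pz})<\theta$, contradicting the
  choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
  Let $v,w\in S_pX$ be distinct, let $\eps>0$, and choose $L$ as in
  Lemma~\ref{lem:osc}. Consider the triangle with vertices $p$, $x=c_v(2L)$
  and $y=c_w(2L)$.

  If $d(x,y)\le2L$, then every point of $[x,y]$ is within $L$ of $x$ or $y$.
  So $d(p,[x,y])\ge L$ and $|f(v)-f(w)|\le2\eps$.

  If $d(x,y)>2L$, then every $z\in[p,y]$ satisfies
  $d(z,y)=d(p,x)-d(p,z)\le d(x,z)$, and so $2L<d(x,y)\le2d(x,z)$. Thus
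  $d(x,[p,y])\ge L$ and, by symmetry, $d(y,[p,x])\ge L$. We apply
  Lemma~\ref{lem:osc} at $x$ and at $y$. Since $f(v)=f(v_{xp})$,
  $f(v_{xy})=f(v_{yx})$ and $f(v_{yp})=f(w)$, we obtain
  $$ |f(v)-f(w)|\le|f(v_{xp})-f(v_{xy})|+|f(v_{yx})-f(v_{yp})|\le4\eps. $$

  As $\eps$ was arbitrary, $f$ is constant on each fibre $S_pX$. The values
  on $S_pX$ and $S_qX$ agree because $f(v_{pq})=f(v_{qp})$. If $X$ has rank
  one, the constant $f$ is positive, and Lemma~\ref{lem:inv} gives
  $D\ge fK^{1-m}\cdot\id$.
\end{proof}

\section{Proof of the characterizations of rank one}

We prove Theorem~\ref{thm:equiv} by comparing (a) with (d), (c) and (b) in
turn. Each $\tr U_t$ is continuous on $SX$ and decreases to $h$ as
$t\to\infty$. As in \cite[Lemma~3.1]{KP}, Dini's theorem therefore shows that
\begin{equation}\label{eq:dini}
  \|U_t-U\|\le\tr U_t-h\longrightarrow0
  \quad\text{uniformly on compact subsets of }SX.
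\end{equation}

\subsection{Rank one is equivalent to purely exponential volume growth with
  $h_{vol}=h$}

Let $\omega$ be the volume of the unit sphere in $\R^n$. In polar coordinates,
\begin{equation}\label{eq:polar}
  \frac{d}{dt}\vol B_t(p)=e^{ht}\int_{S_pX}\frac{dv}{f_t(v)}.
\end{equation}
If $X$ has rank one, then $f$ is a positive constant and $2h=\tr D>0$.
Proposition~\ref{prop:uniform} and l'Hospital's rule give
$e^{-hr}\vol B_r(p)\to\omega/(hf)$ as $r\to\infty$, which proves (d).

If the rank is not one, then $f\equiv0$. Now
Proposition~\ref{prop:uniform} and \eqref{eq:polar} give
\begin{equation}\label{eq:shell}
  \vol\bigl(B_{r+1}(p)\setminus B_r(p)\bigr)
  \ge\omega K^{1-m}(r-1)\,e^{hr}\qquad(r>1),
\end{equation}
which excludes (d).

\subsection{Rank one is equivalent to Gromov hyperbolicity}\label{sub:hyp}

Gromov hyperbolicity means that, for some $\delta>0$, each point on a side of
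a geodesic triangle has distance at most $\delta$ from one of the other two
sides.

Suppose that $X$ has rank one, so that $\Lambda_\rho=SX$ for some $\rho>0$.
We use the familiar passage from visibility to thin triangles (compare
\cite[Chapter~III.H]{BH}). Let $\delta$ be the number $L$ of
Lemma~\ref{lem:vis} for $\theta=\pi/2$. If a point $p\in[x,y]$ had distance
greater than $\delta$ from both $[x,z]$ and $[z,y]$, we would get the
contradiction
$$ \pi=\angle(v_{px},v_{py})
   \le\angle(v_{px},v_{pz})+\angle(v_{pz},v_{py})<\pi. $$

Conversely, suppose that all triangles are $\delta$-thin. As in \cite{Kn2},
the idea is to bound volumes by letting a fixed ball flow away from a distant
point. We show that two such points suffice. Fix $v\in S_pX$ and $r>1$, let
$B$ be the closed ball of radius $2\delta+1$ about $p$, and put
$o_\pm=c_v(\pm T)$ with $T>2r+2\delta+1$. Define maps $\Phi_\pm:B\to X$ by
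$$ \Phi_\pm(c_w(s))=c_w(s+r)\qquad(w\in S_{o_\pm}X,\ s>0). $$
We claim that
\begin{equation}\label{eq:cover}
  B_{r+1}(p)\setminus B_r(p)\subset\Phi_+(B)\cup\Phi_-(B).
\end{equation}
Indeed, let $r\le d(p,x)<r+1$. Since $p\in[o_-,o_+]$, one of the two segments
$[o_\pm,x]$ contains a point $y$ with $d(p,y)\le\delta$. This segment is
longer than $r$; let $z$ be its point at distance $r$ from $x$. Then
$d(y,z)=|d(y,x)-r|\le\delta+1$. So $z\in B$ and $x=\Phi_\pm(z)$.

By \eqref{eq:sphere}, the Jacobian of $\Phi_\pm$ at $c_w(s)\in B$ is
$$ \frac{\det A_w(s+r)}{\det A_w(s)}
   =\exp\int_s^{s+r}\tr U_t(\phi^tw)\,dt. $$
Here $t\ge T-2\delta-1$, and the footpoint of $\phi^tw$ is within
$r+2\delta+1$ of $p$. By \eqref{eq:dini}, the Jacobian tends to $e^{hr}$
uniformly on $B$ as $T\to\infty$. Hence \eqref{eq:cover} implies
$$ \vol\bigl(B_{r+1}(p)\setminus B_r(p)\bigr)\le2\vol(B)\,e^{hr}
   \qquad(r>1). $$
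This is incompatible with \eqref{eq:shell}, so $X$ has rank one.

\subsection{Rank one is equivalent to the Anosov property}

The link between the Anosov property and the transversality of $U$ and $S$ is
due to Eberlein \cite{Eb2} and Bolton \cite{Bo}. What we need of it follows
quickly from Lemma~\ref{lem:picone}.

The flow is Anosov if there are an invariant continuous splitting
$TSX=E^s\oplus E^0\oplus E^u$, with $E^0$ the flow direction, and constants
$C,\lambda>0$ such that $\|d\phi^t|_{E^s}\|$ and $\|d\phi^{-t}|_{E^u}\|$ are
at most $Ce^{-\lambda t}$ for $t\ge0$. As usual, we identify $\xi\in T_vSX$
with a Jacobi field $J$ along $c_v$ satisfying $J'\perp c_v'$. Then
$\|d\phi^t\xi\|^2=\|J(t)\|^2+\|J'(t)\|^2$. Consider the $m$-dimensional spaces
of orthogonal Jacobi fields
$$ G^s_v=\{J\mid J'(0)=S(v)J(0)\},\qquad G^u_v=\{J\mid J'(0)=U(v)J(0)\}. $$
They are invariant by Lemma~\ref{lem:picone} and continuous in $v$ by
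\eqref{eq:dini}. The isometry $v\mapsto-v$ of $SX$ reverses the flow and
interchanges them. Moreover, $G^s_v\cap G^u_v=0$ if and only if $D(v)$ is
invertible.

Suppose that $X$ has rank one. Then $\rho\le D\le K$ for some $\rho>0$, and
$TSX=G^s\oplus E^0\oplus G^u$. For $J\in G^u_v$ we have $J'-SJ=DJ$, so
Lemma~\ref{lem:picone} shows that $Q=\langle DJ,J\rangle$ satisfies
$Q'=\|DJ\|^2\ge\rho Q$. Thus $Q(-t)\le e^{-\rho t}Q(0)$ for $t\ge0$. By
\eqref{eq:K}, $Q$ is uniformly comparable to $\|J\|^2+\|J'\|^2$. This is the
required estimate on $G^u$, and reversing time gives the one on $G^s$.

Conversely, suppose that the flow is Anosov, and let $J\in E^s_v$. The
tangential part of $J$ is constant and tends to zero, so $J$ is orthogonal.
The field $Z=J'-SJ$ is square integrable on $[0,\infty)$. For $r>0$ put
$P_r=S(v)-S_r(v)>0$ and $J_r=-S_{v,r}P_r^{-1}Z(0)$. The fields $J_r'-SJ_r$
and $Z$ agree at $t=0$ and solve the same first order equation, so they
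coincide. Since $J_r(r)=0$, Lemma~\ref{lem:picone} yields
$$ \int_0^r\|Z\|^2\,dt=\langle Z(0),P_r^{-1}Z(0)\rangle
   \ge\frac{\|Z(0)\|^2}{\|P_r\|}. $$
As $P_r\to0$, we conclude that $Z(0)=0$. Hence $E^s_v\subset G^s_v$ and,
reversing time, $E^u_v\subset G^u_v$. Both inclusions are equalities because
$\dim E^s_v+\dim E^u_v=2m$. Therefore $G^s_v\cap G^u_v=0$ and $X$ has rank
one. This completes the proof of Theorem~\ref{thm:equiv}. \qed

\end{document}
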